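# Axiomatising Full Strategy Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strategy Logic ($\mathsf{SL}$) has no recursive axiomatisation over the class of all concurrent games. We show that the obstacle lies entirely in a single round of play. We give one finite list of axiom schemata and rules, in a language with quantifiers over atoms, and prove that for *every* class of game forms it becomes complete for full $\mathsf{SL}$ once the one-step validities of the class are added. Hence $\mathsf{SL}$ is recursively axiomatisable over a class exactly when the one-step theory of that class is. We obtain finite complete calculi for turn-based games with arbitrary branching and for concurrent games with a bounded number of actions. Among classes defined by limiting the agents' numbers of options, only mixtures of turn-based and bounded games are axiomatisable.

## 1 Introduction

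*Logics for strategic reasoning* describe what agents can achieve when the result of their choices depends on the choices of others. *Coalition logic* ($\mathsf{CL}$) [Pauly, 2002] speaks about one round of play, and *alternating-time temporal logic* ($\mathsf{ATL}$) [Alur et al., 2002] about temporal goals. *Strategy logic* ($\mathsf{SL}$) [Chatterjee et al., 2010; Mogavero et al., 2010] treats strategies as objects that can be quantified over in any order, shared and revised.

Complete calculi for $\mathsf{CL}$ and $\mathsf{ATL}$ have long been known [Pauly, 2002; Goranko and van Drimmelen, 2006]. Catta, Galimullin and Murano [2025] took up the problem for $\mathsf{SL}$. They axiomatised *first-order coalition logic* ($\mathsf{FOCL}$), a next-time logic with arbitrary quantification over actions, and asked whether $\mathsf{SL}$ itself is recursively axiomatisable. Pshenitsyn [2026] showed that it is not: over all concurrent games, its satisfiability problem is equivalent to true second-order arithmetic.

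Two questions remain. *Over which games can $\mathsf{SL}$ be axiomatised, and what are its laws there?* To our knowledge, no calculus for the full language has been published, even for the turn-based games on which $\mathsf{SL}$ was first defined.

We answer both questions. A *game form* records which joint actions at a state lead to the same successor. Let $\mathfrak F$ be any class of game forms, and consider the games built from it.

1. A fixed finite calculus, together with the one-step validities of $\mathfrak F$, is *sound and complete for full $\mathsf{SL}$* over these games (Theorem 1). Temporal operators and strategy quantifiers may be nested freely.
2. $\mathsf{SL}$ over $\mathfrak F$ is recursively axiomatisable if and only if the one-step theory of $\mathfrak F$ is. The same holds for decidability (Theorem 2).
3. For classes given by bounds on the agents' numbers of options there is a dichotomy (Theorem 3). If the states that are not turn-based have boundedly many options, then $\mathsf{SL}$ has a *finite* complete calculus. Otherwise it has no recursive one.

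Our derivations use one construct that $\mathsf{SL}$ lacks, namely quantification over atoms. Completeness holds for the whole extended language.

Section 2 introduces the logic, and Section 3 places our results among earlier ones. Section 4 gives the calculus and proves completeness. Section 5 determines the axiomatisable classes, and Section 6 discusses what remains open.

## 2 Syntax and Semantics

**Definition 1 (Language).** Fix $n\ge1$ agents and countably infinite sets of *atoms* and of *strategy variables*. A *profile* $\vec t$ is an $n$-tuple of strategy variables, possibly with repetitions. The language $\mathsf{SL}^+$ is given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\vec t\,\rangle\varphi\mid\varphi\,\mathsf U_{\vec t}\,\varphi\mid\varphi\,\mathsf W\,\varphi\mid\forall x\,\varphi\mid\forall p\,\varphi .$$
$\mathsf{SL}$ is the fragment without $\forall p$. We put $\bigcirc\varphi:=\forall\vec z\,\langle\vec z\,\rangle\varphi$, with $\vec z$ fresh and distinct, and $\Box\varphi:=\varphi\,\mathsf W\,\bot$. Formulae are identified up to renaming of bound variables, and substitution avoids capture.

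**Definition 2 (Concurrent Game Structure).** Fix a non-empty countable set $Ac$ of actions. A *concurrent game structure* (CGS) consists of a countable set $S$ of states and a transition function $tr:S\times Ac^n\to S$.

A *game form* is an equivalence relation on $Ac^n$, and its classes are its *outcomes*. The form of a state $s$ relates $d$ and $e$ iff $tr(s,d)=tr(s,e)$. For a non-empty set $\mathfrak F$ of forms, a CGS is *over* $\mathfrak F$ if the form of each state belongs to $\mathfrak F$.

A *history* is a non-empty finite sequence of states that follows transitions. Its *successors* are its extensions by one state, and we count a history among its own extensions. A *strategy* maps histories to actions.

**Definition 3 (Satisfaction).** An *assignment* $\rho$ maps strategy variables to strategies and atoms to sets of histories. Let $h=h_0,h_1,\dots$ be the histories generated from $h$ when each agent $i$ follows $\rho(t_i)$. The Boolean clauses are as usual, and:

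- $h,\rho\models p$ iff $h\in\rho(p)$;
- $h,\rho\models\langle\vec t\,\rangle\varphi$ iff $h_1,\rho\models\varphi$;
- $h,\rho\models\varphi\,\mathsf U_{\vec t}\,\psi$ iff $\psi$ holds at some $h_j$ and $\varphi$ holds at $h_0,\dots,h_{j-1}$;
- $h,\rho\models\varphi\,\mathsf W\,\psi$ iff on every infinite path of successors from $h$, $\varphi$ holds until $\psi$ does, or holds forever;
- $\forall x$ ranges over all strategies, and $\forall p$ over all sets of histories.

A formula is *valid over* $\mathfrak F$ if it holds at all histories of all CGSs over $\mathfrak F$, under all assignments.

**Remark 1.** Our $\mathsf{SL}$ is the logic of Mogavero et al. [2010; 2017]. We push their bindings of agents to variables down to the temporal operators, where they become profiles. The operator $\mathsf W$ adds nothing, since $\varphi\,\mathsf W\,\psi$ is equivalent to $\forall\vec z\,\neg(\neg\psi\,\mathsf U_{\vec z}\,(\neg\varphi\wedge\neg\psi))$.

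Evaluating free atoms on states rather than histories gives the same validities, because unravelling preserves forms. Duplicating an action does not affect truth, so $Ac=\mathbb N$ covers all countable action sets.

**Definition 4 (One-Step Theory).** A *one-step formula* is built by Boolean connectives and quantifiers of both sorts from atoms and formulae $\langle\vec t\,\rangle\beta$, where $\beta$ is a Boolean combination of atoms. $\mathrm{Th}(\mathfrak F)$ is the set of one-step formulae valid over $\mathfrak F$.

The truth of a one-step formula at $h$ depends only on the current form, the actions prescribed at $h$, and the atoms true at $h$ and its successors. We shall use three such formulae:
$$\vec t\approx\vec t\,':=\forall p\,(\langle\vec t\,\rangle p\leftrightarrow\langle\vec t\,'\rangle p),\qquad x\sim_i y:=\forall\vec z\,(\vec z[i{:=}x]\approx\vec z[i{:=}y]),\qquad x\sim y:=\bigwedge_i x\sim_i y .$$
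The first says that two profiles lead to the same successor. The second says that the current actions of $x$ and $y$ are interchangeable for agent $i$.

**Example 1.** The *options* of agent $i$ in a form are the classes of actions interchangeable for $i$. A form is *turn-based* if at most one agent has more than one option. In the *auction* form, $Ac=\mathbb N$, and two joint actions are equivalent iff they have the same highest bid and the same highest bidders. If $\mathfrak F$ contains only the identity relation, we obtain the semantics in which strategies observe all past actions.

## 3 Relation to Other Logics

**First-order coalition logic.** One-step formulae without $\forall p$ are the constant-free $\mathsf{FOCL}$ formulae of modal depth one. The axioms $\mathsf{K}$, $\mathsf N$, $\mathsf E$ and the first three rules below are adapted from Catta et al. [2025].

**Satisfiability of strategy logics.** Troquard and Walther [2012] proved undecidability for $\mathsf{ATL}$ with strategy contexts. Laroussinie and Markey [2015] proved that $\mathsf{SL}$ is decidable on turn-based games and on games with a fixed finite set of actions, by a translation into quantified $\mathsf{CTL}$. The decidability part of Theorem 2 generalises their results. In substance, that part is a version for games of Muchnik's theorem on tree iterations [Walukiewicz, 2002], whose automata we use in Lemma 10. Coding a set of successors by a strategy's choices in the second round is taken from Pshenitsyn [2026].

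**Calculi with fixpoints and quantifiers.** We rely on the completeness of Kozen's calculus for the modal $\mu$-calculus [Kozen, 1983; Walukiewicz, 2000]. Enqvist et al. [2019] lift one-step completeness to coalgebraic $\mu$-calculi. Lemma 9 is a statement of that kind, with a different proof. D'Agostino and Lenzi [2005] axiomatise bisimulation quantifiers by reducing them to the $\mu$-calculus, and we follow the same overall plan.

Das and Riba [2020] axiomatise monadic second-order logic on a tree of fixed finite degree, with positional determinacy as an axiom scheme. We derive the form of it that we need (Lemma 8) from a choice principle. Our induction follows the classical proofs [Emerson and Jutla, 1991; Zielonka, 1998], and Lemma 7 replaces their transfinite arguments. The axiom $\mathsf{Root}$ resembles the atomicity axiom of Fine [1970].

## 4 Proof Theory

### 4.1 Axiomatisation of $\mathsf{SL}^+$

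The central axiom says that partial plans can be chained. A *plan* is an interpretation of a list $\vec x$ of strategy variables and a list $\vec r$ of atoms. One atom $m$ in $\vec r$ marks the histories at which the plan hands over control.

The *region* of a plan at $h$ consists of $h$ and all extensions $h'$ such that no history in $(h,h']$ is marked. Its *frontier* consists of the successors of the region that lie outside it. With fresh $\vec x',\vec r',\vec s$, and with $\sim$ and $\leftrightarrow$ read componentwise, put
$$\begin{aligned}
\mathit{Same}&:=\vec x\sim\vec x'\wedge\bigcirc(\vec r\leftrightarrow\vec r'),\\
\mathit{Agree}&:=(\vec r\leftrightarrow\vec r')\wedge\mathit{Same}\wedge\bigcirc(\mathit{Same}\ \mathsf W\ m),\\
\mathit{Sec}\,\varphi&:=\forall\vec x'\forall\vec r'\,(\mathit{Agree}\to\varphi[\vec x',\vec r'/\vec x,\vec r]),\\
\mathit{Start}\,\varphi&:=\forall\vec s\,\exists\vec x\,\exists\vec r\,((\vec r\leftrightarrow\vec s)\wedge\varphi).
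\end{aligned}$$
$\mathit{Agree}$ says that two plans have interchangeable actions on the region, and equal labels on the region and its frontier. So $\mathit{Sec}\,\varphi$ says that the plan *secures* $\varphi$, whatever is done after the handover. $\mathit{Start}\,\varphi$ says that some plan achieves $\varphi$, whatever labels are prescribed for the current history.

**Definition 5 (Axiomatisation).** The system $\mathsf{Ax}$ has the following schemata and rules.
$$\begin{array}{ll}
\mathsf{PC}&\text{propositional tautologies}\\
\mathsf K&\langle\vec t\,\rangle(\varphi\wedge\psi)\leftrightarrow(\langle\vec t\,\rangle\varphi\wedge\langle\vec t\,\rangle\psi)\\
\mathsf N&\neg\langle\vec t\,\rangle\varphi\leftrightarrow\langle\vec t\,\rangle\neg\varphi\\
\mathsf E&\forall x\,\varphi\to\varphi[y/x]\\
\mathsf{Comp}&\forall p\,\varphi\to\varphi[\psi/p]\\
\mathsf U&\psi\vee(\varphi\wedge\langle\vec t\,\rangle(\varphi\,\mathsf U_{\vec t}\,\psi))\to\varphi\,\mathsf U_{\vec t}\,\psi\\
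\mathsf W&\varphi\,\mathsf W\,\psi\to\psi\vee(\varphi\wedge\bigcirc(\varphi\,\mathsf W\,\psi))\\
\mathsf{Root}&\exists p\,(p\wedge\bigcirc\Box\neg p)\\
\mathsf{Glue}&\Box\,\mathit{Start}\,\mathit{Sec}\,\varphi\to\mathit{Start}\,(\varphi\wedge\Box(m\to\varphi))\\
\mathsf{MP}&\text{from }\varphi\text{ and }\varphi\to\psi\text{ infer }\psi\\
\mathsf{Nec}&\text{from }\varphi\text{ infer }\langle\vec t\,\rangle\varphi\\
\mathsf{Gen}&\text{from }\varphi\to\psi\text{ infer }\varphi\to\forall\xi\,\psi\\
\mathsf{IndU}&\text{from }\psi\vee(\varphi\wedge\langle\vec t\,\rangle\theta)\to\theta\text{ infer }\varphi\,\mathsf U_{\vec t}\,\psi\to\theta\\
\mathsf{IndW}&\text{from }\theta\to\psi\vee(\varphi\wedge\bigcirc\theta)\text{ infer }\theta\to\varphi\,\mathsf W\,\psi
\end{array}$$
In $\mathsf{Gen}$, $\xi$ is an atom or a strategy variable not free in $\varphi$. In $\mathsf{Glue}$, the lists $\vec x,\vec r$ are arbitrary, with $m$ in $\vec r$. The system $\mathsf{Ax}(\mathfrak F)$ adds $\mathrm{Th}(\mathfrak F)$ as axioms.

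Throughout this section $\mathfrak F$ is fixed, and $\vdash$ refers to $\mathsf{Ax}(\mathfrak F)$. By $\mathsf{Gen}$ and $\mathsf{Comp}$, theorems are closed under substitution of formulae for atoms.

**Lemma 1.** *Every derivable formula is valid over $\mathfrak F$.*

*Proof.* Only $\mathsf{Glue}$ is not immediate. Suppose its premise holds at $h$, and let labels for $h$ be prescribed. Choose a plan with these labels that secures $\varphi$ at $h$. At each history on its frontier, choose a plan that secures $\varphi$ there and starts with the labels left by the previous plan. Continue for $\omega$ rounds.

The resulting regions partition the extensions of $h$. Form a single plan by copying from each chosen plan its actions on its region, and its labels on its region and frontier. At the root of each region, the new plan agrees with the chosen one, so it satisfies $\varphi$. Every marked extension of $h$ is such a root. ∎

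### 4.2 Fixpoints

Call $\chi$ *persistent* if $\vdash\chi\to\bigcirc\chi$, and write $\vdash_\chi\varphi$ for $\vdash\chi\to\varphi$. Conjunctions of formulae $\Box\eta$ are persistent. When we have derived $\exists\vec r\,\Box\eta$, we shall *choose* $\vec r$ and continue under the hypothesis $\Box\eta$. This is ordinary existential elimination.

An atom $Z$ is *positive* in $\varphi$ if each of its free occurrences lies under an even number of negations. In that case put
$$\mu Z.\varphi:=\forall Z\,(\Box(\varphi\to Z)\to Z),\qquad\nu Z.\varphi:=\neg\mu Z.\neg\varphi[\neg Z/Z].$$
These formulae define the least and greatest fixpoints.

**Lemma 2.** *Let $\chi$ be persistent.*

1. *$\vdash_\chi$ is closed under all rules, with $\mathsf{Gen}$ restricted to variables not free in $\chi$. In particular, $\vdash_\chi\varphi$ implies $\vdash_\chi\Box\varphi$.*
2. *If $Z$ is positive in $\varphi$ and $\vdash_\chi\psi\to\psi'$, then $\vdash_\chi\varphi[\psi/Z]\to\varphi[\psi'/Z]$. Provable equivalents can replace each other in any context.*
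3. *$\vdash\varphi[\mu Z.\varphi/Z]\to\mu Z.\varphi$. Moreover, $\vdash_\chi\varphi[\theta/Z]\to\theta$ implies $\vdash_\chi\mu Z.\varphi\to\theta$ (Park's rule). The dual statements hold for $\nu$.*
4. *$\vdash\exists p\,((p\leftrightarrow p')\wedge\bigcirc\Box(p\leftrightarrow\psi))$, if $p$ is distinct from $p'$ and not free in $\psi$.*

*Proof.* (1) For $\mathsf{Nec}$, use $\vdash\chi\to\langle\vec t\,\rangle\chi$. For $\mathsf{IndU}$ and $\mathsf{IndW}$, apply the rule with $\chi\to\theta$ and $\chi\wedge\theta$, respectively, in place of $\theta$. The last claim is $\mathsf{IndW}$ with $\theta=\top$.

(2) By (1) and the axioms, every operator other than negation preserves derivable implications. Use induction on $\varphi$, taking bound variables not free in $\chi$.

(3) Park's rule follows from (1) and $\mathsf{Comp}$. For the first claim, let $\pi=\Box(\varphi\to Z)$. Then $\vdash_\pi\mu Z.\varphi\to Z$. By (2) we get $\vdash_\pi\varphi[\mu Z.\varphi/Z]\to\varphi$, and hence $\vdash_\pi\varphi[\mu Z.\varphi/Z]\to Z$. Now apply $\mathsf{Gen}$ to $Z$.

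(4) Take $e$ with $e\wedge\bigcirc\Box\neg e$, and instantiate $p$ by $(e\wedge p')\vee(\neg e\wedge\psi)$. ∎

Comparing (3) with the temporal axioms and rules gives
$$\vdash\varphi\,\mathsf U_{\vec t}\,\psi\leftrightarrow\mu Z.\,\psi\vee(\varphi\wedge\langle\vec t\,\rangle Z),\qquad\vdash\varphi\,\mathsf W\,\psi\leftrightarrow\nu Z.\,\psi\vee(\varphi\wedge\bigcirc Z).\tag{1}$$

A *plain* formula is a formula of the ordinary modal $\mu$-calculus, with $\bigcirc$ as its box. By (1), we may use $\mathsf W$ and $\Box$ in plain formulae. Walukiewicz [2000] proved that the modal logic K, extended with the axiom and rule of Lemma 2(3), derives every plain formula valid in all Kripke models.

**Lemma 3.** *Let $\alpha$ and $\eta$ be plain. Suppose that $\alpha$ holds at the root of every tree model in which $\eta$ holds everywhere. Then, after any substitution of formulae for their letters, $\vdash_\chi\eta$ implies $\vdash_\chi\alpha$ for persistent $\chi$.*

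*Proof.* By unravelling, $\Box\eta\to\alpha$ is valid in all Kripke models. The operator $\bigcirc$ is provably normal, so the formula is derivable by Walukiewicz's theorem and Lemma 2(3). Substitute, and apply Lemma 2(1). ∎

We refer to uses of Lemma 3 as *plain reasoning*.

**Lemma 4.** *For every one-step formula $\delta$ and all lists $\vec x,\vec r$, we have $\vdash\Box\,\mathit{Start}\,\delta\to\mathit{Start}\,\Box\delta$.*

*Proof.* Add a fresh marker $m$ to $\vec r$, and let $\varphi=\delta\wedge\bigcirc m$. Two implications are one-step validities. First, $\mathit{Start}\,\delta$ for the old lists implies $\mathit{Start}\,\varphi$ for the new ones. Second, $\varphi\wedge(\vec r\leftrightarrow\vec r')\wedge\mathit{Same}$ implies the primed copy of $\varphi$, so that $\vdash\varphi\to\mathit{Sec}\,\varphi$.

Thus $\mathsf{Glue}$ yields $\mathit{Start}\,(\varphi\wedge\Box(m\to\varphi))$. Since $\varphi$ implies $\bigcirc m$, the formula $\varphi\wedge\Box(m\to\varphi)$ implies $\Box\varphi$ by $\mathsf{IndW}$. ∎

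**Definition 6 (Fixpoint Formulae).** Let $\delta$ be a one-step formula with designated atoms $s_1,\dots,s_k$, where $k\geq0$, that occur only under next operators. Put
$$\nabla_\delta(\varphi_1,\dots,\varphi_k):=\exists\vec s\,\Big(\delta\wedge\bigwedge_j\bigcirc(s_j\to\varphi_j)\Big).$$
*Fixpoint formulae* are given by
$$\alpha::=Z\mid\alpha\wedge\alpha\mid\alpha\vee\alpha\mid\nabla_\delta(\alpha,\dots,\alpha)\mid\mu Z.\alpha\mid\nu Z.\alpha,$$
where the *fixpoint variables* $Z$ are atoms that occur in no $\delta$. Such a formula is *closed* if no fixpoint variable is free in it. Other atoms and strategy variables may be free.

**Lemma 5.** *Up to provable equivalence, closed fixpoint formulae include all one-step formulae and are closed under Boolean connectives, $\langle\vec t\,\rangle$, $\bigcirc$, $\mathsf U_{\vec t}$ and $\mathsf W$.*

*Proof.* One-step formulae are the case $k=0$. By one-step validities, $\langle\vec t\,\rangle$ is $\nabla_{\langle\vec t\,\rangle s}$ and $\bigcirc$ is $\nabla_{\bigcirc s}$. Likewise the dual of $\nabla_\delta$ is $\nabla_{\delta'}$, where $\delta'=\neg\nabla_\delta(\neg s_1,\dots,\neg s_k)$. So negations can be pushed inwards. For $\mathsf U_{\vec t}$ and $\mathsf W$, use (1). ∎

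### 4.3 Positional Strategies

We recall the *evaluation game* of a fixpoint formula $\alpha$, in which distinct binders are assumed to bind distinct variables. Positions are pairs $(h,u)$, where $u$ is an occurrence of a subformula.

- Eve chooses at disjunctions, and Adam at conjunctions.
- From a binder or a variable bound by it, play moves to the body of the binder.
- At a free fixpoint variable, Eve wins iff it is true.
- At a *modal occurrence* $\nabla_\delta(\alpha_1,\dots,\alpha_k)$, Eve chooses sets $S_1,\dots,S_k$ of successors that satisfy $\delta$. Adam then chooses $j$ and $h'\in S_j$, and play moves to $(h',\alpha_j)$.

A player who cannot move loses. Eve wins an infinite play iff the outermost variable visited infinitely often is bound by $\nu$. This is a parity game, and $\alpha$ holds at $h$ iff Eve has a positional winning strategy from $(h,\alpha)$ [Emerson and Jutla, 1991; Arnold and Niwiński, 2001].

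A *marking* $r$ is a list of fresh atoms $\vec r_u=(r_{u,1},\dots,r_{u,k})$, one list for each modal occurrence $u=\nabla_\delta(\alpha_1,\dots,\alpha_k)$. It fixes Eve's move at $u$, and the one-step formula $\ell_u(r):=\delta[\vec r_u/\vec s]$ says that this move is legal. We obtain $\alpha^r$ by replacing each such $u$ with
$$\ell_u(r)\wedge\bigwedge_j\bigcirc(r_{u,j}\to\alpha_j^r).$$
Clearly $\alpha^r$ implies $\alpha$. Our aim is to derive the converse for a suitable $r$.

If the formulae $\ell_u(r)$ are regarded as letters, then $\alpha^r$ is plain. In plain reasoning we may always use the one-step validities
$$\bigcirc(\vec r_u\leftrightarrow\vec r'_u)\to(\ell_u(r)\leftrightarrow\ell_u(r')).\tag{2}$$

For any occurrence $u$, let $\alpha^r_u$ be the plain formula saying that Eve wins the game of $\alpha^r$ from $u$. It is the subformula at $u$, with fixpoint formulae successively substituted for the bound variables.

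Given formulae $w=(w_u)_u$, we also consider the *stopped game*. In it, play ends in a win for Eve as soon as it reaches a position $(h,u)$ with $w_u$ true at $h$. Adding a disjunct $w_u$ at each occurrence $u$ gives plain formulae $\alpha^{w,r}_u$ that describe her wins in this game.

**Lemma 6 (Merging).** *Let $r,r'$ be markings, and let $w_u=\alpha^r_u$. Then*
$$\vdash\exists r''\,\Box\bigwedge_u(\alpha^{w,r'}_u\to\alpha^{r''}_u).$$

*Proof.* By Lemma 4 and substitution, choose $r''$ such that, everywhere and for each modal $u$,
$$(w_u\to\bigcirc(\vec r''_u\leftrightarrow\vec r_u))\wedge(\neg w_u\to\bigcirc(\vec r''_u\leftrightarrow\vec r'_u)).$$
The rest is plain reasoning with (2). Eve follows her winning strategy in the stopped game for $r'$, and $r''$ prescribes the same moves as $r'$ until that game stops. If it stops, she switches to a winning strategy for $r$. That strategy visits only positions where $w$ holds, and there $r''$ prescribes the same moves as $r$. ∎

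The next lemma provides one marking that wins wherever any marking does. The idea is to gain one more occurrence *at every history simultaneously*, so that finitely many rounds suffice.

**Lemma 7 (Optimal Marking).** $\ \vdash\exists r\,\Box\bigwedge_u(\exists r'\,\alpha^{r'}_u\to\alpha^r_u)$.

*Proof.* Given $r$, put $w_u=\alpha^r_u$ and
$$\mathit{Gap}:=\bigvee_u(\neg w_u\wedge\exists r'\,\alpha^{r'}_u),\qquad\mathit{New}(r'):=\bigvee_u(\neg w_u\wedge\alpha^{w,r'}_u).$$
We first show that
$$\vdash\exists r'\,\Box(\mathit{Gap}\to\mathit{New}(r')).\tag{3}$$
We apply $\mathsf{Glue}$ to plans consisting of $r'$ and a marker $m$, with
$$\varphi:=(\mathit{Gap}\to\mathit{New}(r'))\wedge\bigcirc(\mathit{New}(r')\ \mathsf W\ m).$$

To derive $\mathit{Start}\,\mathit{Sec}\,\varphi$, let initial labels be prescribed. Since $\alpha^{r'}_u$ implies $\alpha_u^{w,r'}$, there is an $r'$ with $\mathit{Gap}\to\mathit{New}(r')$ at the current history. The game consults $r'$ only at proper extensions. So, by Lemma 2(4), (2) and plain reasoning, we may assume that $r'$ has the prescribed initial labels. By Lemma 2(4) again, take $m$ with the prescribed initial label and with $\bigcirc\Box(m\leftrightarrow\neg\mathit{New}(r'))$.

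We check by plain reasoning that this plan secures $\varphi$. Let $(r'',m'')$ agree with it, and consider a node of the region where $\mathit{New}(r')$ holds. At this node, Eve wins the stopped game for $r'$ from some $u$ with $\neg w_u$. Fix a winning strategy.

If a play following this strategy reaches the frontier, it does so in a winning position. Since $\mathit{New}(r')$ fails on the frontier, $w$ holds at that position, and the play stops. So Eve makes modal moves only inside the region, where $r'$ and $r''$ prescribe the same moves. The same strategy therefore wins for $r''$, and $\mathit{New}(r'')$ holds at the node.

All nodes of the region other than its root satisfy $\mathit{New}(r')$, and the root does so if $\mathit{Gap}$ holds there. Also, $m''$ holds on the frontier. Hence $\varphi$ holds for $(r'',m'')$.

So $\mathit{Start}\,\mathit{Sec}\,\varphi$ is a theorem, and $\mathsf{Glue}$ gives $r',m$ with $\varphi\wedge\Box(m\to\varphi)$. Under $\Box(m\to\varphi)$, the formula $\theta:=\varphi\vee(\mathit{New}(r')\ \mathsf W\ m)$ implies $(\mathit{Gap}\to\mathit{New}(r'))\wedge\bigcirc\theta$. Now $\mathsf{IndW}$ proves (3).

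Choose $r'$ by (3), and then $r''$ by Lemma 6. At every extension, $r''$ wins from all occurrences from which $r$ wins, and from at least one more if $\mathit{Gap}$ holds. Repeat this step as many times as $\alpha$ has occurrences. By propositional reasoning, the last marking has no gap anywhere. ∎

**Lemma 8.** *For every fixpoint formula $\alpha$, we have $\vdash\exists r\,\Box(\alpha\to\alpha^r)$.*

*Proof.* The proof is by induction on $\alpha$. Variables are trivial. For $\wedge$ and $\vee$, combine the disjoint markings of the two sides.

*Case* $\alpha=\nabla_\delta(\alpha_1,\dots,\alpha_k)$. Let $u$ be the top occurrence. By Lemma 4 and substitution, choose $\vec r_u$ with
$$\Box\Big(\alpha\to\ell_u(r)\wedge\bigwedge_j\bigcirc(r_{u,j}\to\alpha_j)\Big).$$
Add the markings that the induction hypothesis provides for the $\alpha_j$.

*Case* $\alpha=\nu Z.\beta$. Substitute $\alpha$ for $Z$ in the induction hypothesis, and choose $r$ with $\Box(\beta[\alpha/Z]\to\beta^r[\alpha/Z])$. Under this hypothesis we have $\alpha\to\beta^r[\alpha/Z]$. The dual of Park's rule gives $\alpha\to\nu Z.\beta^r$.

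*Case* $\alpha=\mu Z.\beta$. Choose an optimal $r$ by Lemma 7, and put $w_u=\alpha_u^r$. Substitute $\alpha^r$ for $Z$ in the induction hypothesis, and choose $r'$ with
$$\Box(\beta[\alpha^r/Z]\to\beta^{r'}[\alpha^r/Z]).$$
Choose $r''$ by Lemma 6. Under these hypotheses, each of the following formulae implies the next:
$$\beta[\alpha^r/Z],\qquad\beta^{r'}[\alpha^r/Z],\qquad\alpha^{w,r'},\qquad\alpha^{r''},\qquad\alpha^r .$$
The second implication is plain reasoning: the stopped game ends when it reaches $Z$ at a node satisfying $\alpha^r$. The last implication is the optimality of $r$. Park's rule now gives $\alpha\to\alpha^r$. ∎

### 4.4 Completeness

Let $\alpha$ be a closed fixpoint formula. A *colour* is a valuation of the atoms free in $\alpha^r$, viewed as a conjunction of literals. Let $\Gamma$ be the conjunction of all those formulae
$$\neg\Big(\bigwedge L\wedge c\wedge\bigcirc\bigvee B\Big)$$
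that belong to $\mathrm{Th}(\mathfrak F)$, where $L$ is a set of formulae $\ell_u(r)$, $c$ is a colour, and $B$ is a set of colours. We regard $\Gamma$, like $\alpha^r$, as a plain formula.

**Lemma 9.** *The following are equivalent:*

1. *$\alpha$ is unsatisfiable over $\mathfrak F$;*
2. *$\alpha^r\wedge\Box\Gamma$ has no Kripke model;*
3. *$\vdash\neg\alpha$.*

*In particular, every closed fixpoint formula valid over $\mathfrak F$ is derivable.*

*Proof.* Soundness gives (3)⇒(1). If (2) holds, then $\vdash\neg\alpha^r$ by plain reasoning, since $\vdash\Gamma$. Lemma 8 then gives (3).

Suppose that (2) fails. By the finite model property of the $\mu$-calculus [Streett and Emerson, 1989], there is a finite Kripke model with $\Gamma$ true everywhere and $\alpha^r$ true at some point $v_0$.

For a point $v$, let $L$ be the set of letters $\ell_u(r)$ true at $v$, let $c$ be its colour, and let $B$ be the set of colours of its successors. Since $\Gamma$ holds at $v$, the formula $\bigwedge L\wedge c\wedge\bigcirc\bigvee B$ is satisfiable over $\mathfrak F$. Fix a witness. It consists of a form in $\mathfrak F$, actions for the free strategy variables, and a colouring of the outcomes by members of $B$.

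Build a CGS whose states are the pairs $(v,j)$ with $j\in\mathbb N$. The state $(v,j)$ has the colour of $v$ and the form chosen for $v$. Its $i$-th outcome leads to $(v',i)$, where $v'$ is a successor of $v$ with the colour of that outcome. The strategies play the chosen actions.

The projection $(v,j)\mapsto v$ preserves transitions and colours. Every letter $\ell_u(r)$ true at $v$ is true, as a formula, at $(v,j)$. These letters occur positively in $\alpha^r$, and its only modality is $\bigcirc$. So Eve's winning strategy transfers from $v_0$ to $(v_0,0)$. Thus $\alpha^r$, and hence $\alpha$, is satisfiable over $\mathfrak F$.

The last claim follows by Lemma 5. ∎

**Lemma 10 (Quantifier Elimination).** *Let $\alpha$ be a closed fixpoint formula, and let $\xi$ be a strategy variable or an atom. One can compute a closed fixpoint formula $\gamma$ with $\vdash\exists\xi\,\alpha\leftrightarrow\gamma$.*

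*Proof.* **The automaton.** A positional strategy for Eve in the game of $\alpha$ is described by fresh atoms: a marking, one atom for each disjunction, and a flag for each modal occurrence. Let the one-step formula $\delta$ say that each flag implies the legality of the corresponding move. Let $\vec r$ list these atoms, together with $\xi$ if $\xi$ is an atom. Let $\vec x$ consist of $\xi$ if $\xi$ is a strategy variable, and be empty otherwise. A *label* is a valuation of $\vec r$.

Consider an infinite path of successors, and the plays that follow the described strategy along it. These include plays that stop or remain at one history forever. Require that Eve loses none of them and that none reaches an unflagged modal position. This is an $\omega$-regular property of the sequence of labels, so a deterministic parity automaton $\mathcal A$ recognises it [McNaughton, 1966]. We obtain:

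> $(*)$ $\alpha$ holds at $h$ iff the fresh atoms can be interpreted so that $\Box\delta$ holds at $h$ and $\mathcal A$ accepts the labels of every infinite path from $h$.

We may assume that each state $q$ of $\mathcal A$ reached by a non-empty word records the last label $b(q)$. Let $Q$ be the set of these states. Write $q\cdot b$ for the transition, and $q_b$ for the state reached on the one-letter word $b$.

**The formula.** With designated atoms $(s_q)_{q\in Q}$, put
$$\Delta_q:=\exists\vec x\,\exists\vec r\,\Big(\vec r=b(q)\wedge\delta\wedge\bigwedge_b\bigcirc(\vec r=b\to s_{q\cdot b})\Big).$$
We use the usual translation of a parity condition into nested fixpoints. Order $Q$ linearly by non-decreasing priority, with the convention that the greatest recurring priority must be even. Let $\sigma_q$ be $\nu$ if $q$ has even priority, and $\mu$ otherwise. For $\Pi\subseteq Q$, put $T(q,\Pi)=Z_q$ if $q\in\Pi$. Otherwise put
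$$T(q,\Pi)=\sigma_qZ_q.\,\nabla_{\Delta_q}\big(T(q',\Pi')\big)_{q'\in Q},\qquad\Pi'=\{q\}\cup\{q''\in\Pi:q''>q\}.$$
The recursion ends because $\Pi$ increases as a binary number. Let $\gamma_q=T(q,\emptyset)$ and $\gamma=\bigvee_b\gamma_{q_b}$. The variable $\xi$ is not free in $\gamma$.

Each modal occurrence $u$ in $\gamma_q$ carries a state $q(u)$. Its argument with index $q(u)\cdot b$ leads, through a binder or a variable, to a modal occurrence carrying that state, which we denote by $u\cdot b$. In an infinite play, the outermost recurring variable belongs to the greatest recurring state. So Eve wins the play iff its sequence of states satisfies the parity condition.

**From left to right.** If $\alpha$ holds, take an interpretation as in $(*)$. Eve wins the game of $\gamma$ by always sending each successor to the state that $\mathcal A$ reaches there. So $\alpha\to\gamma$ is valid, and it is derivable by Lemmas 5 and 9. Hence $\vdash\exists\xi\,\alpha\to\gamma$.

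**From right to left.** Fix an initial label $b_0$, and let $q=q_{b_0}$. By Lemma 8, it suffices to derive $\gamma_q^s\to\exists\xi\,\alpha$ for a fresh marking $s$ of $\gamma_q$.

Take fresh atoms $c_u$ for the modal occurrences of $\gamma_q$. Let $[u]$ say that $c_u$ is the only true one among them and that $\vec r=b(q(u))$. Consider the one-step formula
$$\lambda:=\bigwedge_u\Big([u]\wedge\ell_u(s)\to\delta\wedge\bigcirc\bigvee_b\big([u\cdot b]\wedge s_{u,\,q(u)\cdot b}\big)\Big).$$
For the lists $\vec x$ and $(\vec r,\vec c)$, the formula $\mathit{Start}\,\lambda$ is a one-step validity. Indeed, given the initial labels, at most one antecedent holds. If one does, use the witnesses in $\ell_u(s)$, which is an instance of $\Delta_{q(u)}$, and define $\vec c$ on the successors accordingly. By Lemma 4,
$$\vdash\exists\vec x\,\exists\vec r\,\exists\vec c\,([u_0]\wedge\Box\lambda),\tag{4}$$
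where $u_0$ is the topmost modal occurrence of $\gamma_q$.

We claim that $\gamma^s_q\wedge[u_0]\wedge\Box\lambda\to\alpha$ is valid. Eve has no choices in the game of $\gamma_q^s$, so if this formula holds, she wins all its plays. Consider any path from the current history. By induction along the path, each history satisfies some $[u]$, and these occurrences form a play of that game. In particular $\ell_u(s)$ holds at each step, so that $\lambda$ supplies both $\delta$ and the next step. The states $q(u)$ form the run of $\mathcal A$ on the path, and this run is accepting because Eve wins. By $(*)$, $\alpha$ holds.

By Lemmas 5 and 9, the implication is derivable. Together with (4), it gives $\vdash\gamma_q^s\to\exists\xi\,\alpha$, since the other quantified variables are not free in $\alpha$. ∎

**Theorem 1.** *For every non-empty set $\mathfrak F$ of game forms, a formula of $\mathsf{SL}^+$ is derivable in $\mathsf{Ax}(\mathfrak F)$ iff it is valid over $\mathfrak F$.*

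*Proof.* Soundness is Lemma 1. By induction, using Lemmas 5 and 10, every formula $\varphi$ is provably equivalent to a closed fixpoint formula $\alpha$. If $\varphi$ is valid, then so is $\alpha$. Lemma 9 gives $\vdash\alpha$, and hence $\vdash\varphi$. ∎

## 5 Complexity Profile of $\mathsf{SL}$ over Classes of Games

**Arbitrary classes.** Theorem 1 shows that a recursive axiomatisation of the one-step theory suffices for one of $\mathsf{SL}$. It is also necessary, even though $\mathsf{SL}$ has no quantifiers over atoms.

**Theorem 2.** *For every non-empty $\mathfrak F$, the following sets are Turing equivalent, and if one is recursively enumerable then all are:*

1. *$\mathrm{Th}(\mathfrak F)$;*
2. *the valid $\mathsf{SL}$ sentences without $\mathsf U$ and $\mathsf W$ that have at most two nested next operators;*
3. *the valid $\mathsf{SL}$ sentences;*
4. *the valid $\mathsf{SL}^+$ formulae.*

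*Proof.* If (1) is recursively enumerable, then so is (4), by Theorem 1. The translation into fixpoint formulae is effective, and $\Gamma$ is computed with finitely many queries to (1). Satisfiability in the $\mu$-calculus is decidable [Streett and Emerson, 1989], so Lemma 9 gives a Turing reduction from (4) to (1).

Each of (2) and (3) is a decidable syntactic restriction of the next set. It remains to give a many-one reduction from (1) to (2). If every form in $\mathfrak F$ has a single outcome, then (1) is decidable and we are done.

Otherwise, fix an atom $p$ and let $\mathit{Test}:=\bigcirc(\neg\bigcirc p\wedge\neg\bigcirc\neg p)$. Every form of $\mathfrak F$ occurs at a history satisfying $\mathit{Test}$ in some CGS over $\mathfrak F$. At such a history, the set of successors satisfying $\langle\vec y\,\rangle p$ ranges over all sets of successors as $\vec y$ varies, because strategies choose independently at different histories.

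Let $\theta$ be a one-step formula. We may assume that it is universally closed and that its next operators apply to atoms. Obtain $\theta^*$ as follows. Replace each quantifier $\forall p'$ by a block $\forall\vec y_{p'}$, followed by a conjunction over the two current truth values of $p'$. Replace each $\langle\vec t\,\rangle p'$ by $\langle\vec t\,\rangle\langle\vec y_{p'}\rangle p$. Under $\mathit{Test}$, the formulae $\theta$ and $\theta^*$ are equivalent. So $\theta\in\mathrm{Th}(\mathfrak F)$ iff $\mathit{Test}\to\theta^*$ is valid over $\mathfrak F$. ∎

**Example 2.** In the auction form, a set of outcomes is coded by one set of prices for each set of winners. The relation $\langle\vec t\,\rangle p$ is then definable in $(\mathbb N,<)$, whose monadic second-order theory is decidable [Büchi, 1962]. So full $\mathsf{SL}$ is decidable, and recursively axiomatisable, over games in which every round is an auction. In these games all agents move concurrently and may bid arbitrarily high.

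**Bounds on the number of options.** Let $Ac=\mathbb N$. For a non-empty $K\subseteq\{1,2,\dots,\omega\}^n$, let $\mathfrak F_K$ consist of the forms whose vector of numbers of options is componentwise at most some member of $K$. Call a vector *concurrent* if at least two of its entries exceed $1$. Call $K$ *tame* if it has finitely many concurrent members and none of them has an entry $\omega$.

For tame $K$, let $k_i^*$ be the supremum of the $i$-th entries in $K$. Let $K'$ consist of the concurrent members of $K$ and, for each $i$, the vector with $k_i^*$ at position $i$ and $1$ elsewhere. We use two further axioms:
$$\begin{array}{ll}
\mathsf{Atom}&\exists p\,\forall\vec z\,(\langle\vec z\,\rangle p\leftrightarrow\vec z\approx\vec t\,)\\[2pt]
\mathsf{Opt}_K&\displaystyle\bigvee_{k\in K'}\ \bigwedge_{i:\,k_i<\omega}\exists y_1\dots\exists y_{k_i}\forall x\bigvee_{j\le k_i}x\sim_i y_j .
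\end{array}$$
For the class of all turn-based games, $\mathsf{Opt}_K$ amounts to $\bigvee_i\bigwedge_{j\ne i}\forall x\forall y\ x\sim_j y$.

**Theorem 3.**

1. *If $K$ is tame, then $\mathsf{Ax}+\mathsf{Atom}+\mathsf{Opt}_K$ is sound and complete for $\mathsf{SL}^+$ over $\mathfrak F_K$. Validity is decidable, and it coincides with validity in those CGSs over $\mathfrak F_K$ that have finitely many states and options.*
2. *If $K$ is not tame, then the $\mathsf{SL}$ sentences valid over $\mathfrak F_K$ are not recursively enumerable.*

*Proof.* (1) Both axioms are valid over $\mathfrak F_K$. Call a form *finite* if each agent has finitely many options. We show that the system derives every one-step sentence $\theta$ that is true in all finite forms of $\mathfrak F_K$. Completeness then follows from Theorem 1.

By $\mathsf K$ and $\mathsf N$, one-step formulae are formulae of a two-sorted first-order language without equality. Its sorts are actions and sets, and its atomic formulae are $p$ and $\langle\vec t\,\rangle p$. The system contains first-order logic for this language. By Gödel's completeness theorem, it suffices to verify $\theta$ in an arbitrary countable model $M$ of the system's one-step theorems.

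In $M$, the relation $\approx$ defines a game form $F$ with a set $O$ of outcomes. Each set of $M$ determines a subset of $O\cup\{*\}$, where $*$ stands for the current history. By $\mathsf{Comp}$, these subsets form a Boolean algebra $\mathcal B$. By $\mathsf{Root}$ and $\mathsf{Atom}$, $\mathcal B$ contains all singletons. By $\mathsf{Opt}_K$, there are two cases.

*$F$ is finite and, up to duplicated actions, belongs to $\mathfrak F_K$.* Then $\mathcal B$ is the full power set, so $\theta$ holds in $M$.

*$F$ is turn-based, with infinitely many options for an agent $i$ such that $k_i^*=\omega$.* On forms controlled by $i$, the sentence $\theta$ translates into a first-order statement about a Boolean algebra with a distinguished atom $*$. Actions range over the other atoms, and $\langle\vec t\,\rangle p$ becomes $t_i\le p$. All finite forms controlled by $i$ belong to $\mathfrak F_K$. So the statement holds, for every choice of $*$, in every finite Boolean algebra with at least two atoms. The theory of infinite atomic Boolean algebras is complete [Chang and Keisler, 1990], so by compactness the statement holds in $\mathcal B$. Thus $\theta$ holds in $M$.

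We have shown that $\mathrm{Th}(\mathfrak F_K)$ is recursively enumerable, and that every one-step formula outside it fails in a finite form of $\mathfrak F_K$. Hence it is decidable, and Theorem 2 applies. Finally, the witnesses in Lemma 9 can be chosen finite, and then the reachable part of the CGS built there is finite.

(2) As $K$ is not tame, there are agents $i\neq j$ such that, for every $N$, some $k\in K$ has $k_i\ge N$ and $k_j\ge2$. Take variables $e_0,e_1$. For $c\in\{0,1\}$, let $\vec t_c(x)$ be the profile with $x$ at position $i$, $e_c$ at position $j$, and $e_0$ elsewhere.

Any form, with actions for $e_0$ and $e_1$, determines a directed graph. Its vertices are the outcomes of the profiles $\vec t_0(x)$. There is an edge from the vertex of $x$ to that of $x'$ iff
$$\exists y\,\big(\vec t_0(y)\approx\vec t_0(x)\wedge\vec t_1(y)\approx\vec t_0(x')\big).$$
Equality of vertices is expressed by $\approx$, and sets of vertices by atoms. So each monadic second-order sentence $\psi$ about graphs translates into a one-step formula $\psi^\dagger$.

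Every finite non-empty graph arises from a form in $\mathfrak F_K$. Agent $i$ chooses a vertex $v$ or an edge $(v,v')$. If agent $j$ plays $0$, the outcome is $v$. Otherwise the outcome is $v'$ if an edge was chosen, and an extra outcome if a vertex was chosen. The other agents have no influence.

From a Turing machine one can compute a $\psi$ that has a finite model if the machine halts, and no model otherwise. This is the construction of Trakhtenbrot [1950], with a monadic axiom saying that the order underlying the computation is finite. So the machine runs forever iff $\neg\psi^\dagger\in\mathrm{Th}(\mathfrak F_K)$. Hence $\mathrm{Th}(\mathfrak F_K)$ is not recursively enumerable, and Theorem 2 finishes the proof. ∎

**Remark 2.** Over all CGSs with a fixed set of $N$ actions, the first case in the proof of (1) shows that $\mathsf{Ax}+\mathsf{Atom}$ becomes complete with the single axiom $\exists y_1\dots\exists y_N\forall x\bigvee_j x\sim y_j$. In the other direction, (2) shows that axiomatisability is already lost with two agents, one of whom never has more than two options.

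## 6 Discussion

Over every class of game forms, full $\mathsf{SL}$ is axiomatised by the laws of one round together with a fixed finite set of schemata and rules. The main new schema, $\mathsf{Glue}$, is a principle of dependent choice for plans. This yields finite calculi for turn-based games, including the finite games of Chatterjee et al. [2010], and for games with a bounded number of actions. Over the class of all games, Theorem 1 gives relative completeness in the spirit of Cook [1978]. By the result of Pshenitsyn [2026], no effective calculus exists there.

Our derivations of $\mathsf{SL}$ sentences may pass through formulae with quantified atoms. We have not shown that a finite calculus exists *within* the syntax of $\mathsf{SL}$, and this is the most immediate open question.

Two further directions seem worthwhile. The first is a structural description of the classes of forms with a decidable one-step theory. Example 2 shows that they go beyond the tame ones. The second is imperfect information. There $\mathsf{Glue}$ is no longer sound as stated, since plans cannot be chosen independently at histories that an agent cannot tell apart.
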